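\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{facts}[theorem]{Structural facts}
\newtheorem{convolutions}[theorem]{The two convolutions}
\newtheorem{moments}[theorem]{The mean}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\title{Biinvariant measures on complex semisimple Lie groups\\
and a Euclidean Liouville theorem}
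\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex semisimple Lie group with Cartan decomposition
$G=e^{\pp}K$. R\"osler and Voit showed that the convolution of
$K$-biinvariant measures on $G$ is a deformation of the convolution of
$K$-invariant measures on $\pp$, and that the bounded biinvariant measures
embed into the measure algebra of $\pp$ isometrically and with
preservation of probabilities. We give a short, self-contained proof. The
explicit formulas for spherical functions and the harmonic analysis on
hypergroups are replaced by one elementary uniqueness statement for
positive solutions of $\Delta u=\|\lambda\|^2u$ on a Euclidean space.
Klyachko's theorem on singular values of products and the strong law of
R\"osler and Voit for biinvariant random walks follow.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification:}
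Primary 43A10; Secondary 43A85, 43A62, 60B15, 22E46, 35B53.}

\section{Introduction}

Which singular values can a product of two complex matrices have, if those
of the factors are prescribed? Klyachko \cite{Kl} proved that after taking
logarithms the answer is the same as in Horn's problem on eigenvalues of
sums of Hermitian matrices. R\"osler and Voit \cite{RV} placed this in a
statement about convolution algebras. For a complex semisimple group
$G=e^\pp K$, they showed that the double coset hypergroup $G/\!/K$ is a
deformation, in the sense of \cite{V}, of the hypergroup of $K$-orbits in
$\pp$. They also obtained a probability preserving isometric isomorphism
from the algebra of bounded biinvariant measures on $G$ onto an explicit
subalgebra of $M_b(\pp)$. These two results make up Theorem \ref{main}
below.

The difficult part of the proof in \cite{RV} lies in two quoted formulas:
Harish-Chandra's evaluation of the orbital integrals of exponentials on
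$\pp$, and the formula for the spherical functions of $G$. The two
alternating sums over the Weyl group turn out to be equal. The
classification of the spherical functions and the injectivity of the
Fourier--Stieltjes transform on hypergroups then give the result.
Klyachko's argument rests on explicit formulas as well, together with
Poisson summation, and the compact analogue of Dooley and Wildberger
\cite{DW} rests on Kirillov's character formula. Alekseev, Meinrenken and
Woodward \cite{AMW} reach the convolution identity geometrically, through
the linearization of Poisson actions, a Moser isotopy and a comparison of
Liouville volumes.

The purpose of this note is to show that the spherical functions need not
be computed at all. Put $\Psi_\lambda(x)=\int_Ke^{\ip{\lambda}{k.x}}dk$ for
$\lambda,x\in\pp$, and let $j$ be the square root of the Jacobian of the
exponential map $\pp\to G/K$. The proof has four steps:
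\begin{enumerate}
\item[(1)] Up to a factor, $\Psi_\lambda$ is the only positive invariant
solution of $\Delta u=\|\lambda\|^2u$ which grows no faster than
$\max_k e^{\ip{\lambda}{k.x}}$. This is read off from the Gauss kernel at
large times.
\item[(2)] On invariant functions, multiplication by $j$ carries the
Laplacian of $G/K$ into $\Delta$ plus a constant.
\item[(3)] A $K$-averaged translate of $\Psi_\lambda/j$ on $G/K$ has the
same eigenvalue and the same growth as $\Psi_\lambda/j$. By (1) and (2) it
is a multiple of $\Psi_\lambda/j$. Thus $\Psi_\lambda/j$ satisfies the
product formula on $G$.
\item[(4)] This product formula says that the candidate for the
isomorphism is multiplicative after a Euclidean Laplace transform.
\end{enumerate}
Apart from the Cartan decomposition and its differential, we only use
Weyl's denominator identity and uniqueness for the heat equation on
$\mathbb R^n$. There is no need for the Iwasawa decomposition, for
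representations, for invariant differential operators other than the
Laplacian, or for any result of \cite{RV}.

The ingredients have classical sources. Step (1) is an easy case of the
integral representation of positive solutions of the Helmholtz equation,
see \cite{CL}. Step (2) is well known (\cite{H2}, Ch.~II, \S3); we include
its proof. The principle behind (3), that minimal positive solutions of an
invariant equation are multiplicative, is due to Choquet and Deny
\cite{CD}; for semisimple groups see Furstenberg \cite{F} and Karpelevich
\cite{Ka}. The heat equation has been used in this subject before.
Itzykson and Zuber \cite{IZ} and McSwiggen \cite{Mc} derive
Harish-Chandra's formula from it by a short-time analysis, and Maher
\cite{Ma} computes heat kernels with the map of \cite{DW}. Our
contribution is the observation that (1) and (2) alone force the whole
convolution structure, in arbitrary rank.

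Section 2 contains step (1). Steps (2)--(4) are carried out in Section 3,
which ends with the case $SL(d,\C)$. In Section 4 we deduce the strong law
of large numbers of \cite{RV}.

\section{Positive solutions of the Helmholtz equation}

In this section $V$ is a Euclidean space of dimension $n$ with Laplacian
$\Delta$, and $K$ is any compact group acting orthogonally on $V$, with
normalized Haar measure $dk$. For $\lambda,x\in V$ let
\[
\Psi_\lambda(x):=\int_K e^{\ip{\lambda}{k.x}}\,dk
=\int_K e^{\ip{k.\lambda}{x}}\,dk .
\]
This function is positive and $K$-invariant in both variables.
Differentiation under the integral gives
\begin{equation}\label{psi}
\Delta\Psi_\lambda=\|\lambda\|^2\Psi_\lambda,\qquad
\|\nabla\log\Psi_\lambda\|\le\|\lambda\| .
\end{equation}

\begin{proposition}\label{liouville}
Let $\lambda\in V$, and let $u\in C^2(V)$ be $K$-invariant. Suppose that
for some constant $M$,
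\[
\Delta u=\|\lambda\|^2u\qquad\text{and}\qquad
0\le u(x)\le M\max_{k\in K}e^{\ip{k.\lambda}{x}}\quad(x\in V).
\]
Then $u=u(0)\Psi_\lambda$.
\end{proposition}

\begin{proof}
The function $e^{t\|\lambda\|^2/2}u(x)$ solves $\partial_t=\frac12\Delta$.
Solutions of at most exponential growth are determined by their initial
values (\cite{E}, \S2.3.3), so
\[
e^{t\|\lambda\|^2/2}u(x)=(2\pi t)^{-n/2}\int_V e^{-\|x-z\|^2/2t}\,u(z)\,dz
\qquad(t>0).
\]
With $z=t\xi$ this reads
\begin{equation}\label{gauss}
e^{\|x\|^2/2t}u(x)=\int_V e^{\ip{\xi}{x}}w_t(\xi)\,d\xi,\qquad
w_t(\xi):=\Bigl(\frac t{2\pi}\Bigr)^{n/2}
e^{-t(\|\xi\|^2+\|\lambda\|^2)/2}\,u(t\xi).
\end{equation}
The density $w_t\ge0$ is $K$-invariant, and $x=0$ shows that its mass is
$u(0)$. By the bound on $u$,
\[
w_t(\xi)\le M t^{n/2}e^{-t\,d(\xi)^2/2},\qquad
d(\xi):=\dist(\xi,K.\lambda).
\]
Fix $x$ and put $F(\xi):=\Psi_\xi(x)-\Psi_\lambda(x)$. As $w_t$ is
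invariant, (\ref{gauss}) gives
\[
e^{\|x\|^2/2t}u(x)-u(0)\Psi_\lambda(x)=\int_V F(\xi)\,w_t(\xi)\,d\xi .
\]
The function $F$ is continuous, grows at most exponentially, and vanishes
on $K.\lambda$. Given $\varepsilon>0$, choose $\eta>0$ with
$|F|\le\varepsilon$ on $\{d\le\eta\}$. For $t\ge1$ the modulus of the
integral is then at most
\[
\varepsilon u(0)+Mt^{n/2}e^{-(t-1)\eta^2/2}\int_V|F|\,e^{-d^2/2}\,d\xi .
\]
Let $t\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\section{Biinvariant measures on complex semisimple Lie groups}

Let $G$ be a connected complex semisimple Lie group, $K$ a maximal compact
subgroup, and $\mathfrak g=\kk\oplus\pp$ the Cartan decomposition. The
space $\pp$ is Euclidean under the Killing form, and $K$ acts on it by
$k.x=\mathrm{Ad}(k)x$. Fix a maximal abelian subspace $\fa\subset\pp$ and
a system $\Sigma^+\subset\fa$ of positive roots, with closed chamber $C$
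and Weyl group $W$. We write $\alpha(x)=\ip\alpha x$ and put
\[
\rho:=\sum_{\alpha\in\Sigma^+}\alpha,\qquad
e_\rho(z):=e^{\ip\rho z}\quad(z\in\pp).
\]
Let $j$ be the $K$-invariant function on $\pp$ with
\[
j(x)=\prod_{\alpha\in\Sigma^+}\frac{\sinh\alpha(x)}{\alpha(x)}
\qquad(x\in\fa).
\]
It is positive and even, and $j(0)=1$.

\begin{facts}\label{facts}
We use the following standard results. For (a)--(c) see \cite{H1},
Chapters IV--VI and IX, and for (d) see \cite{Hu}, \S24.3.
\begin{enumerate}
\item[(a)] The map $x\mapsto e^xK$ is a $K$-equivariant diffeomorphism
$\pp\to G/K$. Its differential at $x$, translated back to the origin by
$e^{-x}$, is $S_x=\sum_{m\ge0}(\ad x)^{2m}/(2m+1)!$, acting on $\pp$
(\cite{H1}, Ch.~IV, Theorem 4.1).
\item[(b)] There are continuous proper maps $p:\pp\to C$ and $q:G\to C$,
uniquely defined by $z\in K.p(z)$ and $g\in Ke^{q(g)}K$.
\item[(c)] One has $\pp=\fa\oplus\bigoplus_{\alpha\in\Sigma^+}\pp_\alpha$,
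where $(\ad x)^2=\alpha(x)^2$ on $\pp_\alpha$ for $x\in\fa$. For
$Y\in\pp_\alpha$ there is $Z\in\kk$ with $[Z,x]=\alpha(x)Y$ for all
$x\in\fa$. Since $G$ is complex, the root system is reduced and
$\dim\pp_\alpha=2$.
\item[(d)] Weyl's denominator identity holds:
$\prod_{\alpha\in\Sigma^+}2\sinh\alpha(x)=
\sum_{w\in W}(\det w)\,e^{\ip{w\rho}{x}}$ for $x\in\fa$.
\end{enumerate}
\end{facts}

\begin{convolutions}
We write $M_b$, $M_c$ and $M^1$ for the bounded complex measures, those
with compact support, and the probability measures. By (b), passing to
image measures under $p$ identifies the Banach algebra $M_b^K(\pp)$ of
$K$-invariant measures isometrically with $M_b(C)$. The map $q$ does the
same for the Banach algebra $M_b(G\|K)$ of $K$-biinvariant measures. Both
identifications preserve probability measures. The resulting products on
$M_b(C)$ are denoted by $*$ and $\bullet$, respectively. For $x,y\in C$,
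\begin{equation}\label{points}
(\delta_x*\delta_y)(f)=\int_Kf\bigl(p(x+k.y)\bigr)\,dk,\qquad
(\delta_x\bullet\delta_y)(f)=\int_Kf\bigl(q(e^xke^y)\bigr)\,dk .
\end{equation}
Thus $(C,*)$ is the orbit hypergroup and $(C,\bullet)$ is the double coset
hypergroup. They have the same identity $0$ and the same involution
$\bar x=p(-x)=q(e^{-x})$. Finally, let $M_b^{\rho,K}(\pp)$ be the norm
closure of $\{e_\rho\nu:\nu\in M_c^K(\pp)\}$ in $M_b(\pp)$.
\end{convolutions}

\begin{theorem}[R\"osler--Voit \cite{RV}]\label{main}\hfill
\begin{enumerate}
\item[\rm(i)] The function $j$ equals $\Psi_\rho$ and is a positive
semicharacter of $(C,*)$; that is, $j(\bar x)=j(x)$ and
$(\delta_x*\delta_y)(j)=j(x)j(y)$. The hypergroup $(C,\bullet)$ is the
deformation of $(C,*)$ by $j$:
\begin{equation}\label{deform}
\delta_x\bullet\delta_y=\frac{j}{j(x)j(y)}\,(\delta_x*\delta_y)
\qquad(x,y\in C).
\end{equation}
The map $\mu\mapsto j\mu$ is an algebra isomorphism
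$(M_c(C),*)\to(M_c(C),\bullet)$.
\item[\rm(ii)] $M_b^{\rho,K}(\pp)$ is a Banach subalgebra of $M_b(\pp)$,
and $p$ induces a probability preserving isometric isomorphism of Banach
algebras from $M_b^{\rho,K}(\pp)$ onto
$(M_b(C),\bullet)\cong M_b(G\|K)$.
\end{enumerate}
\end{theorem}

For the proof we identify $G/K$ with $\pp$ by (a). A $K$-invariant
function $f$ on $\pp$ is then also a biinvariant function on $G$, with
$f(e^xk)=f(x)$. Let $L$ be the Laplace--Beltrami operator of the invariant
metric on $G/K$ defined by the Killing form. The symbols $\nabla$ and
$\Delta$ keep their Euclidean meaning. We begin with the classical
comparison of the two Laplacians.

\begin{lemma}\label{laplace}
The function $j$ is smooth, and $\Delta j=\|\rho\|^2j$. For every
$K$-invariant $f\in C^\infty(\pp)$, the Riemannian gradient of $f$ has
length $\|\nabla f\|$, and
\[
j\,Lf=\Delta(jf)-\|\rho\|^2jf .
\]
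\end{lemma}

\begin{proof}
By (a) and (c) the metric tensor at $x$ is $S_x^2$, and the volume density
is $\det S_x=j(x)^2$. In particular $j$ is smooth. Invariance of $f$ gives
$\nabla f(x)\perp[\kk,x]$, which is equivalent to
\begin{equation}\label{commute}
[x,\nabla f(x)]=0 .
\end{equation}
Hence $S_x\nabla f(x)=\nabla f(x)$. So the Riemannian gradient is
$\nabla f$, its length is the same in both metrics, and
\[
Lf=j^{-2}\operatorname{div}(j^2\nabla f)
=j^{-1}\bigl(\Delta(jf)-f\Delta j\bigr).
\]

It remains to compute $\Delta j$, and it suffices to do so at a regular
point $x\in\fa$. There $\nabla j(x)\in\fa$ by (\ref{commute}). Let $H$ be
the Hessian of $j$ at $x$. Differentiating $\nabla j(k.x)=k.\nabla j(x)$
in $k$ gives $H[Z,x]=[Z,\nabla j(x)]$ for $Z\in\kk$. By (c), $H$ acts on
the plane $\pp_\alpha$ as the scalar $\alpha(\nabla j(x))/\alpha(x)$. With
$P:=\prod_{\alpha\in\Sigma^+}\alpha$ and the Laplacian $\Delta_\fa$ of
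$\fa$, the trace of $H$ is therefore
\[
\Delta j=\Delta_\fa j+2\sum_{\alpha\in\Sigma^+}
\frac{\alpha(\nabla j)}{\alpha(x)}
=P^{-1}\bigl(\Delta_\fa(Pj)-j\Delta_\fa P\bigr).
\]
By (d) we have $\Delta_\fa(Pj)=\|\rho\|^2Pj$. The Taylor series of $Pj$
begins with $P$, so the lowest order term of this identity is
$\Delta_\fa P=0$. Thus $\Delta j=\|\rho\|^2j$.
\end{proof}

The central step consists of two applications of Proposition
\ref{liouville}.

\begin{proposition}\label{product}
We have $j=\Psi_\rho$. For every $\lambda\in\pp$, the function
$\varphi_\lambda:=\Psi_\lambda/j$ satisfies
\[
\int_K\varphi_\lambda(hkg)\,dk=\varphi_\lambda(h)\,\varphi_\lambda(g)
\qquad(g,h\in G).
\]
\end{proposition}

\begin{proof}
Since $\sinh s\le se^s$ for $s\ge0$, we have $j\le e_\rho$ on $C$, and
hence $j(x)\le\max_ke^{\ip{k.\rho}x}$ on $\pp$. Lemma \ref{laplace} and
Proposition \ref{liouville} give $j=\Psi_\rho$.

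Now (\ref{psi}) and Lemma \ref{laplace} show that
$L\varphi_\lambda=(\|\lambda\|^2-\|\rho\|^2)\varphi_\lambda$, and that
$\log\varphi_{\pm\lambda}$ is Lipschitz on $G/K$ with constant
$b:=\|\lambda\|+\|\rho\|$. Fix $h\in G$ and put
\[
v(g):=\int_K\varphi_\lambda(hkg)\,dk .
\]
This is a smooth, positive, biinvariant function. As $G$ acts on $G/K$ by
isometries, $v$ is an eigenfunction of $L$ with the same eigenvalue as
$\varphi_\lambda$. So $u:=jv$ satisfies $\Delta u=\|\lambda\|^2u$, by
Lemma \ref{laplace}.

To bound $u$, note that $\varphi_\lambda(g)=\varphi_{-\lambda}(g^{-1})$,
because $j$ is even and $\Psi_\lambda(-x)=\Psi_{-\lambda}(x)$. The points
$g^{-1}k^{-1}h^{-1}K$ and $g^{-1}K$ have distance $r:=\dist(h^{-1}K,K)$,
whatever $g$ and $k$ are. Hence
\[
\varphi_\lambda(hkg)=\varphi_{-\lambda}(g^{-1}k^{-1}h^{-1})
\le e^{br}\varphi_{-\lambda}(g^{-1})=e^{br}\varphi_\lambda(g),
\]
and so $0\le u\le e^{br}\Psi_\lambda$. Proposition \ref{liouville} yields
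$u=u(0)\Psi_\lambda$. Since $u(0)=\varphi_\lambda(h)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\in C$ let $\sigma_x$ be the invariant probability measure on $K.x$.
As $j=\Psi_\rho$, the measure $\kappa_x:=e_\rho\sigma_x/j(x)$ is also a
probability measure on $K.x$. Define
\[
\Lambda:M_b(C)\to M_b(\pp),\qquad \Lambda\mu:=\int_C\kappa_x\,d\mu(x).
\]
Then $p(\Lambda\mu)=\mu$. Both $\Lambda$ and $p$ are contractions and
preserve probability measures. Hence $\Lambda$ is an isometry, and its
inverse on its range is $p$. Directly from the definition,
\begin{equation}\label{tilt}
\Lambda\bigl(j\,p(\nu)\bigr)=e_\rho\nu\qquad(\nu\in M_c^K(\pp)).
\end{equation}
The measures $j\,p(\nu)$ fill out $M_c(C)$, which is dense in $M_b(C)$.
So the range of $\Lambda$ is $M_b^{\rho,K}(\pp)$.

For $\mu\in M_c(C)$, the Laplace transform of $\Lambda\mu$ is
\[
\int_\pp e^{\ip\xi z}\,d(\Lambda\mu)(z)=\int_C\varphi_{\xi+\rho}\,d\mu
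\qquad(\xi\in\pp).
\]
By Proposition \ref{product}, the right side is multiplicative in $\mu$
with respect to $\bullet$. A compactly supported measure on $\pp$ is
determined by its Laplace transform. Therefore
\begin{equation}\label{hom}
\Lambda(\mu_1\bullet\mu_2)=\Lambda\mu_1*\Lambda\mu_2
\end{equation}
for $\mu_1,\mu_2\in M_c(C)$, and by density for all
$\mu_1,\mu_2\in M_b(C)$. This proves (ii).

For (i), write $\mu_i\in M_c(C)$ as $p(\nu_i)$ with $\nu_i\in M_c^K(\pp)$.
By (\ref{tilt}) and (\ref{hom}),
\[
\Lambda(j\mu_1\bullet j\mu_2)=e_\rho\nu_1*e_\rho\nu_2
=e_\rho(\nu_1*\nu_2)=\Lambda\bigl(j(\mu_1*\mu_2)\bigr).
\]
Thus $j\mu_1\bullet j\mu_2=j(\mu_1*\mu_2)$. For point measures this is
(\ref{deform}), and comparing total masses gives
$(\delta_x*\delta_y)(j)=j(x)j(y)$. Finally, $j(\bar x)=j(x)$ because $j$
is even.
\end{proof}

\begin{remark}
The complex structure of $G$ entered only in the proof of Lemma
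\ref{laplace}. It is the multiplicity two of the roots which makes
$\Delta j/j$ constant.
\end{remark}

\begin{example}
For $G=SL(d,\C)$ and $K=SU(d)$, the space $\pp$ consists of the Hermitian
matrices with trace zero. The vector $p(A)$ lists the eigenvalues of $A$
in decreasing order, and $q(B)$ lists the logarithms of the singular
values of $B$. Identity \ref{facts}(d) is the Vandermonde determinant, and
\[
j(x)=\prod_{i<l}\frac{\sinh(x_i-x_l)}{x_i-x_l},\qquad
e_\rho(A)=\exp\Bigl(\sum_{i=1}^d(d+1-2i)A_{ii}\Bigr).
\]
For this group the next corollary is Klyachko's theorem \cite{Kl}: $z$ is
the spectrum of a sum of Hermitian matrices with spectra $x$ and $y$ if
and only if $e^z$ is the singular spectrum of a product of matrices with
singular spectra $e^x$ and $e^y$.
\end{example}

\begin{corollary}
For all $x,y\in C$ we have $\,p(K.x+K.y)=q(Ke^xKe^yK)$.
\end{corollary}

\begin{proof}
By (\ref{points}), the two sets are the supports of $\delta_x*\delta_y$
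and $\delta_x\bullet\delta_y$. These agree by (\ref{deform}).
\end{proof}

\section{A strong law for biinvariant random walks}

We now turn to the probabilistic application of Theorem \ref{main} given
in \cite{RV}. It does not require explicit formulas either. We first
compare the two random walks as processes; this is an instance of the
intertwining principle of Rogers and Pitman \cite{RP}.

\begin{lemma}\label{walks}
Let $Z_1,Z_2,\dots$ be independent with laws $\mu_n\in M^1(G\|K)$, and let
$X_1,X_2,\dots$ be independent with laws
$\nu_n:=\Lambda q(\mu_n)\in M^1(\pp)$. Then the sequences
$\bigl(q(Z_1\cdots Z_n)\bigr)_{n\ge1}$ and
$\bigl(p(X_1+\dots+X_n)\bigr)_{n\ge1}$ have the same law.
\end{lemma}

\begin{proof}
Given $f_1,f_2,\ldots\in C_b(C)$, put $\beta_1:=(f_1\circ q)\mu_1$,
$\gamma_1:=(f_1\circ p)\nu_1$, and
\[
\beta_n:=(f_n\circ q)(\beta_{n-1}*\mu_n),\qquad
\gamma_n:=(f_n\circ p)(\gamma_{n-1}*\nu_n).
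\]
The $\beta_n$ are biinvariant. From (\ref{hom}) and the obvious rule
$\Lambda(f\mu)=(f\circ p)\Lambda\mu$ we get $\gamma_n=\Lambda q(\beta_n)$
by induction. So $\beta_n$ and $\gamma_n$ have the same total mass. These
masses are $E\prod_{i\le n}f_i(q(Z_1\cdots Z_i))$ and
$E\prod_{i\le n}f_i(p(X_1+\dots+X_i))$.
\end{proof}

\begin{moments}\label{mean}
The moment function of \cite{RV} is the mean of $\kappa_x$:
\[
m_1(x):=\int_\pp z\,d\kappa_x(z)
=\frac1{j(x)}\int_K k.x\;e^{\ip\rho{k.x}}\,dk\qquad(x\in C).
\]
Clearly $\|m_1(x)\|\le\|x\|$. We claim that $m_1(x)\in C$. Indeed,
$m_1(x)=\nabla F(\rho)$ for the $K$-invariant function
$F(\lambda):=\log\Psi_\lambda(x)$, which is convex by H\"older's
inequality. As $\rho$ is regular, (\ref{commute}) gives $m_1(x)\in\fa$.
For the reflection $s_\alpha$ in a positive root we have
$s_\alpha\rho\in K.\rho$, so convexity yields
\[
0=F(s_\alpha\rho)-F(\rho)\ge\ip{m_1(x)}{s_\alpha\rho-\rho}
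=-\frac{2\alpha(\rho)}{\|\alpha\|^2}\,\alpha(m_1(x)).
\]
Since $\alpha(\rho)>0$, the claim follows.
\end{moments}

\begin{theorem}[R\"osler--Voit \cite{RV}]
Let $0<r<2$, and let $Z_1,Z_2,\dots$ be i.i.d.\ with law
$\mu\in M^1(G\|K)$, where $\int_C\|x\|^r\,dq(\mu)(x)<\infty$. Put
$c:=\int_Cm_1\,dq(\mu)$ if $r\ge1$, and let $c\in C$ be arbitrary if
$r<1$. Then
\[
n^{-1/r}\bigl(q(Z_1\cdots Z_n)-nc\bigr)\longrightarrow0
\qquad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Take $X_n$ as in Lemma \ref{walks} and put $T_n:=X_1+\dots+X_n$. Since
$\|X_1\|=\|p(X_1)\|$, we have $E\|X_1\|^r<\infty$. For $r\ge1$, Fubini's
theorem gives $EX_1=c$, and $c\in C$ by \ref{mean}. The
Marcinkiewicz--Zygmund law (\cite{CT}, Theorem 5.2.2) states that under
this moment condition $T_n-nc=o(n^{1/r})$ almost surely, with $c=EX_1$ for
$r\ge1$ and with any $c$ for $r<1$. The map $p$ satisfies
$\|p(z)-p(z')\|\le\|z-z'\|$ (\cite{H2}, Ch.~I, Proposition 5.18), and
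$p(nc)=nc$. Hence $p(T_n)-nc=o(n^{1/r})$ almost surely, and Lemma
\ref{walks} transfers this to $q(Z_1\cdots Z_n)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMW} A. Alekseev, E. Meinrenken, C. Woodward, Linearization of
Poisson actions and singular values of matrix products. \emph{Ann. Inst.
Fourier} 51 (2001), 1691--1717.

\bibitem{CL} L. Caffarelli, W. Littman, Representation formulas for
solutions to $\Delta u-u=0$ in $\mathbb R^n$. In: \emph{Studies in Partial
Differential Equations}, MAA Stud. Math. 23 (1982), 249--263.

\bibitem{CD} G. Choquet, J. Deny, Sur l'\'equation de convolution
$\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{CT} Y. S. Chow, H. Teicher, \emph{Probability Theory}. Springer,
1978.

\bibitem{DW} A. H. Dooley, N. J. Wildberger, Harmonic analysis and the
global exponential map for compact Lie groups. \emph{Funct. Anal. Appl.}
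27 (1993), 21--27.

\bibitem{E} L. C. Evans, \emph{Partial Differential Equations}. Amer.
Math. Soc., 1998.

\bibitem{F} H. Furstenberg, Translation-invariant cones of functions on
semi-simple Lie groups. \emph{Bull. Amer. Math. Soc.} 71 (1965), 271--326.

\bibitem{H1} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}. Academic Press, 1978.

\bibitem{H2} S. Helgason, \emph{Groups and Geometric Analysis}. Academic
Press, 1984.

\bibitem{Hu} J. E. Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}. Springer, 1972.

\bibitem{IZ} C. Itzykson, J.-B. Zuber, The planar approximation II.
\emph{J. Math. Phys.} 21 (1980), 411--421.

\bibitem{Ka} F. I. Karpelevich, The geometry of geodesics and the
eigenfunctions of the Beltrami--Laplace operator on symmetric spaces.
\emph{Trans. Moscow Math. Soc.} 14 (1965), 51--199.

\bibitem{Kl} A. A. Klyachko, Random walks on symmetric spaces and
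inequalities for matrix spectra. \emph{Linear Algebra Appl.} 319 (2000),
37--59.

\bibitem{Ma} D. G. Maher, Wrapping Brownian motion and heat kernels II:
symmetric spaces. arXiv:1005.4747.

\bibitem{Mc} C. McSwiggen, A new proof of Harish-Chandra's integral
formula. arXiv:1712.03995.

\bibitem{RP} L. C. G. Rogers, J. W. Pitman, Markov functions. \emph{Ann.
Probab.} 9 (1981), 573--582.

\bibitem{RV} M. R\"osler, M. Voit, $SU(d)$-biinvariant random walks on
$SL(d,\C)$ and their Euclidean counterparts. \emph{Acta Appl. Math.} 90
(2006), 179--195.

\bibitem{V} M. Voit, Positive characters on commutative hypergroups and
some applications. \emph{Math. Z.} 198 (1988), 405--421.

\end{thebibliography}

\end{document}
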